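\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Hb}{\mathbf H}\newcommand{\Ib}{\mathbf I}\newcommand{\Qb}{\mathbf Q}
\newcommand{\Sbf}{\mathbf S}\newcommand{\Wb}{\mathbf W}\newcommand{\Xb}{\mathbf X}
\newcommand{\Yb}{\mathbf Y}\newcommand{\Zb}{\mathbf Z}
\newcommand{\hb}{\mathbf h}\newcommand{\pb}{\mathbf p}\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}\newcommand{\wb}{\mathbf w}\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\zero}{\mathbf 0}\newcommand{\one}{\mathbf 1}
\newcommand{\Bes}{\mathsf I}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{\LARGE\bf Exact Low SNR Capacity of the Peak-Limited Noncoherent MIMO Block Rayleigh Fading Channel}
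\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noncoherent multiple-input multiple-output (MIMO) block Rayleigh fading channel is studied under an average power constraint and a peak constraint on every space-time slot. Srinivasan and Varanasi showed that their constellation STORM is optimal to second order in the signal-to-noise ratio (SNR) among constellations with $T+1$ points, where $T$ is the coherence time. Here the mutual information itself is maximized over all inputs at non-vanishing SNR. Below a threshold, the capacity is achieved by switching between zero and a full-power rank one signal with independent uniform phases. This input is essentially unique, so no discrete constellation achieves capacity. For a fixed duty cycle less than one and $N_r$ receive antennas, the threshold on the peak SNR is shown to be asymptotic to $\sqrt{\log T/((N_r+1)T)}$. Two consequences are derived. When the peak to average power ratio is fixed, the gap to capacity of the best $L$-point constellation is characterized, in order and leading constant, for every $L\ge T+1$. When the peak power is fixed, the wideband slope of the capacity is obtained. It exceeds that of STORM by a factor that can be arbitrarily large.
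\end{abstract}

\section{Introduction}

This paper concerns the capacity of a MIMO block Rayleigh fading channel whose realizations are known to neither terminal. The SNR per degree of freedom is low, as it is in wideband systems, and each antenna obeys a peak power limit in each time slot. Without such a limit, the minimum energy per bit is approached only by signals of unbounded amplitude, and the wideband slope is zero \cite{Verdu}.

Exact results on noncoherent fading channels are mostly structural. For the scalar memoryless channel, Abou-Faycal, Trott and Shamai \cite{AFTS} proved that the optimal amplitude takes finitely many values. Under an average power constraint alone, Marzetta and Hochwald \cite{MH} showed that an isotropic input is optimal for block fading, and Chowdhury and Goldsmith \cite{CG} showed that its norm is discrete when there is one antenna at each end. Chan, Hranilovic and Kschischang \cite{CHK} gave optimality conditions and properties of the support for conditionally Gaussian channels with bounded inputs. These results do not identify the optimal input under a peak limit per slot, which is not a unitarily invariant constraint.

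Under peak or moment constraints, attention has centered on second order expansions \cite{HS,RH}. Our starting point is the work of Srinivasan and Varanasi \cite{SV}. They fixed the ratio $\zeta$ of peak power to average power (PPAPR) and maximized the coefficient of $\mathrm{SNR}^2$ in the mutual information over constellations of at most $T+1$ points. With $T+1$ points the maximizer is Space Time Orthogonal Rank one Modulation (STORM), which consists of zero and $T$ orthogonal rank one matrices. For unrestricted cardinality, and $N_t$ transmit and $N_r$ receive antennas, they placed the optimal coefficient between $\frac{N_r}{2}(\zeta N_tT-1)$ and $\frac{N_r}{2}\zeta N_tT$. For a fixed peak power, they showed that STORM has the best wideband slope among first order optimal constellations of $T+1$ points, and left larger constellations open.

The closest later work is that of Sethuraman, Wang, Hajek and Lapidoth \cite{SWHL}. For stationary fading they found the second order coefficient of capacity over all inputs, along with an upper bound valid at every SNR. The block fading analogue of that bound already shows that the lower of the two values in \cite{SV} is the correct one. They also observed that many on-off inputs with constant magnitude over a block are second order optimal, including frequency shift keying, phase shift keying (PSK) and independent uniform phases (see also \cite{LW}). A second order analysis cannot separate these inputs, nor tell whether any of them achieves capacity at a positive SNR.

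We show that the last of them does, and that it is essentially the only input that does. The input is thus a known one. What is new, to our knowledge, is the following.
\begin{enumerate}
\item Theorem \ref{thm:exact} gives the capacity and all inputs that achieve it, in a region that contains both low SNR regimes of \cite{SV}.
\item Theorem \ref{thm:threshold} locates, with the sharp constant for large $T$, the peak SNR at which this input stops being optimal.
\item Theorem \ref{thm:finite} characterizes the gap to capacity of the best $L$-point constellation for every $L\ge T+1$, in terms of projective toric designs \cite{Kup,IMEG}.
\item Theorem \ref{thm:slope} gives the wideband slope with no restriction on the input.
\end{enumerate}

The proofs verify a Kuhn--Tucker condition, in the tradition of Smith \cite{Smith}. The use of estimation theory for this purpose, and the question of a sharp threshold, have a precedent in the work of Dytso, Al, Poor and Shamai \cite{DAPS} on the vector Gaussian channel with inputs in a ball. There, rotational symmetry reduces the condition to one variable. Here the condition involves covariance matrices of every rank and shape, and the main step is a convexity argument that controls it by the trace and the largest eigenvalue. The scale $T\approx(\text{peak SNR})^{-2}$ appears, up to factors of smaller order, in the analysis of near-optimal signaling under an average power constraint in \cite{ZTM,RMZ}. The number of points needed to come close to capacity has been studied for the scalar Gaussian channel in \cite{BD}.

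The notation is as follows. The transpose, conjugate transpose, determinant and Frobenius norm of $\Xb$ are $\Xb^{\mathsf T}$, $\Xb^*$, $|\Xb|$ and $\|\Xb\|$, and $\langle\Xb,\Yb\rangle=\tr(\Xb^*\Yb)$. The all-ones vector is $\one$. The modified Bessel functions of the first kind are $\Bes_0$ and $\Bes_1$. Logarithms are natural, and $A\sim B$ means $A/B\to1$.

\section{System Model}

Let $T\ge2$ and write $N=N_r$. In each block,
\begin{equation}
\Yb=\Xb\Hb+\Wb,\qquad \Xb\in\mathbb C^{T\times N_t},
\end{equation}
where $\Hb\in\mathbb C^{N_t\times N}$ and $\Wb\in\mathbb C^{T\times N}$ have independent $\CN(0,1)$ entries, drawn afresh in every block. The transposed rows of $\Yb$ and $\Wb$ are $\yb_t$ and $\wb_t$. An input law $\mu$ is feasible if
\begin{equation}\label{eq:constraints}
\E\,\tr(\Xb\Xb^*)\le PT,\qquad \max_{t,n}|[\Xb]_{tn}|^2\le K\quad\text{almost surely}.
\end{equation}
Its mutual information per block is $I(\mu)$. The capacity $C$ is the supremum of $I(\mu)/T$ over feasible inputs, and $C_L$ is the supremum over those with at most $L$ points. Put
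\[
\sigma=KN_t,\qquad \rho=\sigma T,\qquad \theta=\frac{\rho}{1+\rho},\qquad a=\frac P\sigma .
\]
Thus $\sigma$ is the peak SNR and $\rho$ is the largest energy of a block. We assume $0<a\le1$, since a larger $P$ does not enlarge the feasible set. The two regimes of \cite{SV} are the \emph{PPAPR-constrained case}, in which $P\to0$ with $\zeta=K/P$ fixed, and the \emph{peak-constrained case}, in which $P\to0$ with $K$ fixed.

The output depends on $\Xb$ only through $\Qb=\Xb\Xb^*$, which lies in
\[
\mathcal Q=\{\Qb\succeq\zero:\ [\Qb]_{tt}\le\sigma\text{ for all }t\}.
\]
All densities are taken with respect to the law of $\Wb$. Expectation under that law is $\E_0$, its $L^2$ norm is $\|\cdot\|_2$, and $D(p\|q)=\E_0[p\log(p/q)]$. The density of $\Yb$ given $\Qb\in\mathcal Q$ is
\begin{equation}\label{eq:ell}
\ell_\Qb(\Yb)=\frac{\exp\tr\big(\Yb^*\Qb(\Ib+\Qb)^{-1}\Yb\big)}{|\Ib+\Qb|^{N}},
\qquad e^{-N\rho}\le\ell_\Qb(\Yb)\le e^{\theta\|\Yb\|^2},
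\end{equation}
and the output density of $\mu$ is $f_\mu=\E_\mu\ell_\Qb$.

Let $\mathcal U=\{\ub\in\mathbb C^T:|u_t|=T^{-1/2}\text{ for all }t\}$, and let $\nu_0$ be the law on $\mathcal U$ with independent uniform phases. For a law $\nu$ on $\mathcal U$, the on-off input $\mu_{a,\nu}$ is
\begin{equation}\label{eq:input}
\Xb=B\sqrt K\,\vb\one^{\mathsf T},\qquad \vb=\sqrt T\,\ub ,
\end{equation}
where $\ub$ has law $\nu$ and $B$ is an independent Bernoulli variable of mean $a$. It is feasible, and $\Qb=B\rho\,\ub\ub^*$ lies in $\mathcal O=\{\zero\}\cup\{\rho\ub\ub^*:\ub\in\mathcal U\}$. STORM is the case in which $\nu$ is uniform on an orthonormal basis. We abbreviate $\mu_{a,\nu_0}$ to $\mu_a$. Throughout, $\hb$ is a $\CN(\zero,\Ib_N)$ vector independent of $B$, $\ub$ and $\Wb$. Under $\mu_a$ we may write $\Xb\Hb=B\sqrt\sigma\,\vb\hb^{\mathsf T}$, so the output density is $f=1-a+ag$, where
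\begin{equation}\label{eq:g}
g(\Yb)=(1+\rho)^{-N}\int e^{\theta\|\ub^*\Yb\|^2}d\nu_0(\ub)
=\E_\hb\Big[e^{-\rho\|\hb\|^2}\prod_{t=1}^T\Bes_0\big(2\sqrt\sigma\,|\hb^*\yb_t|\big)\Big].
\end{equation}

\section{Maximizing the mutual information at non-vanishing SNR}

Define
\[
\Phi(\rho)=\rho-\log(1+\rho)=\int_0^\rho\frac{z\,dz}{1+z},\qquad
b(\rho)=\log(1+\rho)-\frac{\rho}{1+\rho}=\int_0^\rho\frac{z\,dz}{(1+z)^2}.
\]
Then $0<b\le\Phi$, and both $b(\rho)/\rho^2$ and $\Phi(\rho)/\rho^2$ decrease from the value $1/2$ at $\rho=0$. Our main result is the following.

\begin{theorem}[Exact capacity]\label{thm:exact}
There is a constant $\rho_0=\rho_0(T,N)>0$ with the following property. Suppose that at least one of the conditions
\begin{align}
2(N+1)\rho^2&<T\,b(\rho),\label{eq:condA}\\
\rho&<\rho_0\,(T-2a),\label{eq:condB}\\
2^{NT+2}(T+\rho)\,a^{1/(2+2\rho)}&<b(\rho)\label{eq:condC}
\end{align}
holds. Then $\mu_a$ achieves capacity, and
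\begin{equation}\label{eq:capacity}
C=\frac1T\Big(aN\Phi(\rho)-\E_0[f\log f]\Big).
\end{equation}
A feasible input achieves capacity if and only if $\Xb\Xb^*$ has the same law as under $\mu_a$.

If $T=2$ and $\rho<\rho_0$, the same conclusions hold for every $P\le\sigma$ when $a$ is replaced by the maximizer of $I(\mu_{a'})$ over $0\le a'\le P/\sigma$.
\end{theorem}

The proof is in Section \ref{sec:proofexact}. The next theorem, proved in Appendix \ref{app:threshold}, shows how far the optimality of $\mu_a$ extends when the blocks are long.

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Fix $N_t$, $N$ and $a\in(0,1)$. Let $\sigma_T$ be the supremum of those $\sigma'$ for which $\mu_a$ achieves capacity at every peak SNR $\sigma\le\sigma'$, with $P=a\sigma$. Then
\[
\sigma_T\sim\sqrt{\frac{\log T}{(N+1)T}}\qquad\text{as }T\to\infty .
\]
\end{theorem}

\subsection{Remarks}

\begin{enumerate}
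\item Condition (\ref{eq:condB}), together with the statement for $T=2$, covers the PPAPR-constrained case for all small $P$. Condition (\ref{eq:condC}) covers the peak-constrained case for every $K$ and all small $P$. We have not computed $\rho_0$.

\item Condition (\ref{eq:condA}) does not involve $P$, and it defines a nonempty interval of $\rho$ when $T>4(N+1)$. For $N=1$ and $T=100$ it holds for $\rho\le4.8$, that is, up to a peak SNR of about $-13$ dB. For large $T$ it reaches half the threshold of Theorem \ref{thm:threshold}. The block energy is then of order $\sqrt{T\log T}$, far outside the range of an expansion in $\rho$.

\item It was expected in \cite{SV} that the optimal input would be discrete. In the region of Theorem \ref{thm:exact} it is not, since the law of $\ub\ub^*$ under $\nu_0$ has no atoms. The rank one, full-power structure of STORM is exactly optimal there, but its orthogonality is not.

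\item The converse uses only $\Qb\in\mathcal Q$. Hence the results are unchanged if the peak limit per antenna is relaxed to a limit $\sigma$ on the total power in each time slot.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:exact}}\label{sec:proofexact}

The lemmas below hold for any $a\in(0,1]$, whether or not it equals $P/\sigma$. For $\Qb\in\mathcal Q$, write its eigenvalues as $\rho r_1\ge\dots\ge\rho r_T$ and set
\[
r=r_1,\qquad s=\sum_jr_j,\qquad\text{so that } 0\le r\le s\le1 .
\]
If $r=1$, then $\Qb$ has rank one and all its diagonal entries equal $\sigma$. Hence $s(1-r)=0$ exactly when $\Qb\in\mathcal O$.

Let $F(\Qb)=\E_0[\ell_\Qb\log f]$. By (\ref{eq:g}), $f$ is unchanged when the rows of $\Yb$ are permuted or multiplied by phases. Therefore
\[
\varphi(\xi)=F(\xi^2\rho\,\ub\ub^*)=\E\log f\big(\xi\sqrt\sigma\,\vb\hb^{\mathsf T}+\Wb\big),\qquad \xi\in\mathbb R,
\]
does not depend on $\ub\in\mathcal U$. Define
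\begin{gather}
\Delta=\varphi(1)-\varphi(0),\qquad \lambda=N\Phi(\rho)-\Delta,\qquad
\eta(\xi)=\log(1+\rho\xi)-\xi\log(1+\rho),\nonumber\\
G(\Qb)=N\sum_j\eta(r_j)-\big[s\Delta-F(\Qb)+F(\zero)\big].\label{eq:G}
\end{gather}
The function $G$ vanishes on $\mathcal O$. The first lemma is the usual Kuhn--Tucker argument with its remainder terms retained.

\begin{lemma}\label{lem:gap}
For every input $\mu$ that meets the peak constraint,
\begin{equation}\label{eq:gap}
I(\mu_a)-I(\mu)=\E_\mu G(\Qb)+\lambda\,(a-\E_\mu s)+D(f_\mu\|f).
\end{equation}
\end{lemma}
\begin{IEEEproof}
By (\ref{eq:ell}) and (\ref{eq:G}),
\[
D(\ell_\Qb\|f)=N\big(\tr\,\Qb-\log|\Ib+\Qb|\big)-F(\Qb)=-F(\zero)+\lambda s-G(\Qb).
\]
Substitute this in the identity $I(\mu)=\E_\mu D(\ell_\Qb\|f)-D(f_\mu\|f)$, whose terms are finite by (\ref{eq:ell}). For $\mu=\mu_a$ the result is $I(\mu_a)=-F(\zero)+\lambda a$. Subtraction gives (\ref{eq:gap}).
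\end{IEEEproof}

It remains to bound $G$ and $\lambda$ from below. The next two lemmas reduce this to an estimate of the single number $\varphi'(1)$.

\begin{lemma}\label{lem:reduce}
The function $\varphi$ is convex, and nondecreasing on $[0,\infty)$. Let $\Qb\in\mathcal Q$, and let $\xb$ be a leading eigenvector scaled so that $\|\xb\|^2=\rho r$. Then $|x_t|\le\sqrt\sigma$, $\ \sum_t|x_t|\ge rT\sqrt\sigma$, and
\[
F(\Qb)\ge F(\xb\xb^*)\ge\varphi(r).
\]
\end{lemma}
\begin{IEEEproof}
With $\Sbf=B\sqrt\sigma\,\vb\hb^{\mathsf T}$ distributed as under $\mu_a$,
\begin{equation}\label{eq:mixture}
f(\Yb)=\E_\Sbf\exp\big(2\re\langle\Sbf,\Yb\rangle-\|\Sbf\|^2\big).
\end{equation}
By H\"older's inequality $\log f$ is convex. So $\psi(\Zb)=\E\log f(\Zb+\Wb)$ is convex, and it has the same row symmetries as $f$. In particular $\varphi$ is convex and even, hence nondecreasing on $[0,\infty)$.

Since $\Qb-\xb\xb^*\succeq\zero$, we have $|x_t|^2\le\sigma$, and thus $\sum_t|x_t|\ge\|\xb\|^2/\sqrt\sigma=rT\sqrt\sigma$. Also $F(\Qb)=\E\psi(\xb\hb^{\mathsf T}+\Zb)$, where $\Zb$ is independent of $\hb$ and has independent $\CN(\zero,\Qb-\xb\xb^*)$ columns. Jensen's inequality in $\Zb$ gives $F(\Qb)\ge\E\psi(\xb\hb^{\mathsf T})=F(\xb\xb^*)$.

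By phase symmetry, each $x_t$ may be replaced by $|x_t|$. Averaging over the permutations of the rows and using Jensen's inequality again gives $F(\xb\xb^*)\ge\E\psi(\bar x\one\hb^{\mathsf T})=\varphi(\bar x/\sqrt\sigma)$, where $\bar x=T^{-1}\sum_t|x_t|\ge r\sqrt\sigma$.
\end{IEEEproof}

Let $\widehat\Sbf=\E[\Sbf\mid\Yb]$ under $\mu_a$. Given $B$ and $\ub$ the estimation problem is Gaussian, so
\begin{equation}\label{eq:Shat}
\widehat\Sbf=\theta\,\E[B\ub\ub^*\mid\Yb]\,\Yb .
\end{equation}
By (\ref{eq:mixture}), the derivative of $\log f$ at $\Yb$ in the direction $\Zb$ is $2\re\langle\widehat\Sbf,\Zb\rangle$. As $\|\widehat\Sbf\|\le\|\Yb\|$, the function $\varphi$ may be differentiated under the expectation.

\begin{lemma}\label{lem:slack}
With $\kappa=Nb(\rho)-\varphi'(1)$, we have $\lambda\ge\kappa$ and $G(\Qb)\ge\kappa\,s(1-r)$ on $\mathcal Q$.
\end{lemma}
\begin{IEEEproof}
For $0\le\xi\le1$,
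\[
\eta(\xi)=\xi(1-\xi)\int_0^\rho\frac{z\,dz}{(1+\xi z)(1+z)}\ge b(\rho)\,\xi(1-\xi).
\]
Since $1-r_j\ge1-r$, it follows that
\begin{equation}\label{eq:eta}
\sum_j\eta(r_j)\ge b(\rho)\,s(1-r).
\end{equation}
By Lemma \ref{lem:reduce}, the bound $s\le1$ and the tangent to $\varphi$ at $1$,
\[
F(\Qb)-F(\zero)\ge\varphi(r)-\varphi(0)\ge s\,[\varphi(r)-\varphi(0)]\ge s\,[\Delta-\varphi'(1)(1-r)].
\]
Insert these two bounds in (\ref{eq:G}). The bound on $\lambda$ follows from $\Phi\ge b$ and $\Delta\le\varphi'(1)$.
\end{IEEEproof}

\begin{lemma}\label{lem:derivative}
We have $\varphi'(1)\le2N(N+1)\rho^2/T$ and $\varphi'(1)\le2^{NT+2}N(T+\rho)\,a^{1/(2+2\rho)}$.
\end{lemma}
\begin{IEEEproof}
Since $\Sbf=\zero$ when $B=0$,
\begin{equation}\label{eq:phiprime}
\varphi'(1)=2\,\E\big[\re\langle\widehat\Sbf,\Sbf\rangle\mid B=1\big]
=\frac2a\,\E\,\re\langle\widehat\Sbf,\Sbf\rangle=\frac2a\,\E\|\widehat\Sbf\|^2 .
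\end{equation}
For the first bound, reveal $B$ and $\hb$ to the estimator. This cannot decrease the second moment of the conditional mean. Given $B=1$ and $\hb$, put $\tau=\sigma\|\hb\|^2$. Then $z_t=\hb^*\yb_t/\|\hb\|$ is sufficient for $v_t$, and it equals $\sqrt\tau\,v_t$ plus a $\CN(0,1)$ noise $w$. Its density with respect to the law of $w$ is $e^{-\tau}\Bes_0(2\sqrt\tau|z|)$, and $|\E[v_t\mid z_t]|=\Bes_1(2\sqrt\tau|z_t|)/\Bes_0(2\sqrt\tau|z_t|)$. Comparison of power series gives $\Bes_1(2x)\le x\,\Bes_0(2x)$ for $x\ge0$. Hence
\[
\E\,|\E[v_t\mid z_t]|^2\le e^{-\tau}\,\E\big[\sqrt\tau|w|\,\Bes_1(2\sqrt\tau|w|)\big]
=e^{-\tau}\sum_{j\ge0}\frac{\tau^{j+1}\,\E|w|^{2j+2}}{j!\,(j+1)!}=\tau .
\]
Thus $\E\|\widehat\Sbf\|^2\le aT\,\E\tau^2=aT\sigma^2N(N+1)$, which gives the first bound.

For the second, let $q=\Pr(B=1\mid\Yb)=ag/f$. By (\ref{eq:Shat}), $\|\widehat\Sbf\|\le q\|\Yb\|$, so (\ref{eq:phiprime}) gives $\varphi'(1)\le2\E[q\|\Yb\|^2\mid B=1]$. Since $f\ge\min(1,g)$, we have $q\le a\max(1,g)\le ae^{\|\Yb\|^2}$. Therefore $q\le q^\epsilon\le a^\epsilon e^{\epsilon\|\Yb\|^2}$ with $\epsilon=1/(2+2\rho)$. Given $B=1$ and $\ub$, the variable $\|\Yb\|^2$ is a sum of $NT$ independent exponentials, whose means $\tau_i\le1+\rho$ add up to $N(T+\rho)$. The bound now follows from
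\[
\E\big[\|\Yb\|^2e^{\epsilon\|\Yb\|^2}\mid B=1\big]
=\Big(\prod_i\frac1{1-\epsilon\tau_i}\Big)\sum_i\frac{\tau_i}{1-\epsilon\tau_i}\le2^{NT+1}N(T+\rho).
\]
\end{IEEEproof}

Short blocks are handled by a perturbation estimate, proved in Appendix \ref{app:small}.

\begin{lemma}\label{lem:small}
There is a constant $c=c(T,N)$ such that the following hold for all $\rho\le1$, $a\in(0,1]$ and $\Qb\in\mathcal Q$.
\begin{enumerate}
\item[(i)] Some $\Qb^\circ\in\mathcal O$ satisfies $\|\Qb-\Qb^\circ\|\le c\rho\,s(1-r)$.
\item[(ii)] $G(\Qb)\ge(N/2-c\rho)\rho^2s(1-r)$ and $\lambda\ge\big(N(T-2a)/(2T)-c\rho\big)\rho^2$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:exact}]
Take $\rho_0=\min\{1/T,\,N/(2cT)\}$. Under each of the three conditions, $\lambda>0$ and $G>0$ on $\mathcal Q\setminus\mathcal O$. For (\ref{eq:condA}) and (\ref{eq:condC}) this follows from Lemmas \ref{lem:slack} and \ref{lem:derivative}, and for (\ref{eq:condB}) from Lemma \ref{lem:small}. A feasible $\mu$ has $\E_\mu s\le a$, so all three terms on the right of (\ref{eq:gap}) are nonnegative and $\mu_a$ is optimal. Formula (\ref{eq:capacity}) is the identity $I(\mu_a)=\E D(\ell_\Qb\|1)-D(f\|1)$.

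If $\mu$ is also optimal, all three terms vanish. By the first, $\Qb\in\mathcal O$ almost surely, so $\Qb$ has the same law as under some $\mu_{\tilde a,\nu}$. By the third, $f_\mu=f$, and this holds everywhere by continuity. Let $\Yb$ have a single nonzero column $\yb$, and compare the terms of degree $2j$ in the power series of the two densities. This gives
\[
\tilde a\int|\ub^*\yb|^{2j}d\nu=a\int|\ub^*\yb|^{2j}d\nu_0\qquad(j\ge1,\ \yb\in\mathbb C^T).
\]
Taking $\yb$ to be a coordinate vector gives $\tilde a=a$. The coefficients of these polynomials in $\yb$ and $\bar\yb$ give all the moments of the bounded matrix $\ub\ub^*$, so its law is the same under $\nu$ and $\nu_0$. Conversely, $I(\mu)$ depends only on the law of $\Qb$.

Finally let $T=2$ and $\rho<\rho_0$, and let $a$ now denote a maximizer of $I(\mu_{a'})$ on $[0,P/\sigma]$. It is positive, since $I(\mu_0)=0$ and $I(\mu_{a'})>0$ for $0<a'<1$. Differentiation under the integral, justified by (\ref{eq:ell}), gives
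\[
\frac{d}{da}I(\mu_a)=N\Phi(\rho)-\E_0[(g-1)\log f]=\lambda .
\]
So $\lambda\ge0$, with $\lambda=0$ if $a<P/\sigma$. In either case the middle term of (\ref{eq:gap}) is nonnegative for feasible $\mu$. Lemma \ref{lem:small} still gives $G>0$ off $\mathcal O$, and the argument above applies unchanged.
\end{IEEEproof}

\section{The PPAPR-constrained case}

In this section $T$, $N_t$, $N$ and $z=\zeta N_t=1/a>1$ are fixed, and $\rho=zTP\to0$. Since no constellation achieves capacity, we ask how close $L$ points can come. Put
\[
\alpha_j=\binom{N+j-1}{j},\qquad
m_j=\int|\ub^*\ub'|^{2j}d\nu_0(\ub')=\frac1{T^{2j}}\sum_{n_1+\dots+n_T=j}\Big(\frac{j!}{n_1!\cdots n_T!}\Big)^2 .
\]
The integral does not depend on $\ub\in\mathcal U$. In particular $m_1=1/T$ and $m_2=(2T-1)/T^3$.

\begin{definition}
For a law $\nu$ on $\mathcal U$, let
\[
e_j(\nu)=\iint|\ub^*\ub'|^{2j}d\nu\,d\nu-m_j=\Big\|\int(\ub\ub^*)^{\otimes j}\,d(\nu-\nu_0)\Big\|^2 .
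\]
We call $\nu$ a \emph{$k$-design} if $e_1(\nu)=\dots=e_k(\nu)=0$.
\end{definition}

These are the weighted projective toric designs of \cite{Kup,IMEG}. The uniform law on the Fourier basis is a $1$-design. A $k$-design has at least $\binom{T+k-1}{k}$ atoms, because that is the rank of $\int(\ub\ub^*)^{\otimes k}d\nu_0$. For $L\ge T+1$ there is therefore a least integer $k=k(L)\ge2$ such that no $k$-design has at most $L-1$ atoms. Set
\begin{equation}\label{eq:gamma}
\gamma_L=\min\{e_k(\nu):\ \nu\text{ is a $(k-1)$-design with at most $L-1$ atoms}\}.
\end{equation}
The minimum is attained by compactness, and so it is positive.

\begin{theorem}[Constellations of any size]\label{thm:finite}
For every fixed $L\ge T+1$, with $k=k(L)$,
\begin{equation}\label{eq:finite}
C-C_L\sim\frac{a^2}{2T}\binom{N+k-1}{k}\gamma_L\,\rho^{2k}\qquad\text{as }P\to0 .
\end{equation}
The constellation $\mu_{a,\nu}$, with $\nu$ any minimizer in (\ref{eq:gamma}), has the same asymptotic gap.
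\end{theorem}

The capacity itself has the following expansion.

\begin{corollary}\label{cor:expansion}
As $P\to0$,
\[
C=N\Big[\log(1+P)-\frac{\log(1+zTP)}{zT}\Big]
-\frac N4\Big[(N+1)\big((2T-1)z^2-2Tz\big)+NT+1\Big]P^4+o(P^4).
\]
\end{corollary}

\subsection{Remarks}

\begin{enumerate}
\item The first term in Corollary \ref{cor:expansion} is the block fading analogue of the upper bound in \cite{SWHL}. It begins with $\frac N2(zT-1)P^2$, the value attained by STORM in \cite{SV}.

\item If $T$ atoms satisfy $\int\ub\ub^*d\nu=\Ib/T$, they are orthonormal and equiprobable. So for $L=T+1$ the constellation of Theorem \ref{thm:finite} is STORM, with $k=2$ and $\gamma_L=1/T-m_2=(T-1)^2/T^3$. Its gap to capacity is asymptotic to
\[
\tfrac14N(N+1)(T-1)^2\zeta^2N_t^2P^4 .
\]

\item A weighted $2$-design has at least $T^2-T+1$ atoms. When $T-1$ is a prime power, there is a $k$-design with $((T-1)^{k+1}-1)/(T-2)$ atoms for every $k$. Both facts can be found in \cite{IMEG}. Hence $C-C_L$ has exact order $P^4$ for $T+1\le L\le T^2-T+1$, and when $T-1$ is a prime power it falls to $O(P^6)$ at $L=T^2-T+2$.

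\item Independent $M$-PSK symbols form an $(M-1)$-design but not an $M$-design. By the first paragraph of the proof of Theorem \ref{thm:finite}, on-off $M$-PSK therefore has a gap of exact order $P^{2M}$.
\end{enumerate}

\subsection{Proofs of Theorem \ref{thm:finite} and Corollary \ref{cor:expansion}}

A Gaussian integration, also used in \cite{SV}, gives
\begin{equation}\label{eq:kernel}
\E_0[\ell_\Qb\ell_{\Qb'}]=|\Ib-\Qb\Qb'|^{-N}
\end{equation}
if $(\Ib+\Qb)^{-1}+(\Ib+\Qb')^{-1}\succ\Ib$, and the integral is infinite otherwise. For $\Qb=\rho\ub\ub^*$ and $\Qb'=\rho\ub'\ub'^*$ the condition reads $\theta(1+|\ub^*\ub'|)<1$, that is, $\rho|\ub^*\ub'|<1$. Whether or not it holds,
\begin{equation}\label{eq:series}
\E_0[\ell_{\rho\ub\ub^*}\ell_{\rho\ub'\ub'^*}]=\sum_{j\ge0}\alpha_j\rho^{2j}|\ub^*\ub'|^{2j}.
\end{equation}
Write $f_\nu$ for the output density of $\mu_{a,\nu}$. For $\rho<1$, (\ref{eq:series}) gives
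\begin{equation}\label{eq:L2}
\|f_\nu-f\|_2^2=a^2\sum_{j\ge1}\alpha_j\rho^{2j}e_j(\nu).
\end{equation}

\begin{lemma}\label{lem:local}
Fix $n\ge1$. As $\rho\to0$, uniformly over mixtures $p,q$ of the densities $\ell_\Qb$ with $\Qb\in\mathcal Q$,
\[
D(p\|q)=\big(\tfrac12+o(1)\big)\|p-q\|_2^2+O(\rho^n).
\]
Moreover $\|\ell_\Qb-\ell_{\Qb'}\|_2=O(\|\Qb-\Qb'\|)$, uniformly on $\mathcal Q$.
\end{lemma}
\begin{IEEEproof}
Let $\rho\le1/8$. By Taylor's theorem,
\[
D(p\|q)=\E_0[p\log(p/q)-p+q]=\E_0[(p-q)^2/(2\xi)],
\]
where $\xi$ lies between $p$ and $q$. On $\{\|\Yb\|^2\le\rho^{-1/2}\}$, (\ref{eq:ell}) gives $\xi=1+O(\rho^{1/2})$. On the complement, both $(p-q)^2$ and $(p-q)^2/\xi$ are at most $e^{N}e^{\|\Yb\|^2/4}$, whose integral over that set is $O(\exp(-\rho^{-1/2}/4))$. This proves the first claim. For the second, $\mathcal Q$ is convex, and the gradient of $\ell_\Qb$ in $\Qb$ is bounded by a constant times $(1+\|\Yb\|^2)e^{\|\Yb\|^2/8}$, which is square integrable.
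\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:finite}]
Since $a<1$, condition (\ref{eq:condB}) holds for small $P$, and then $TC=I(\mu_a)$. For $\mu=\mu_{a,\nu}$ the first two terms in (\ref{eq:gap}) vanish. If $k$ is the first index with $e_k(\nu)>0$, then Lemma \ref{lem:local} with $n=2k+1$ and (\ref{eq:L2}) give
\[
TC-I(\mu_{a,\nu})=D(f_\nu\|f)\sim\tfrac12a^2\alpha_ke_k(\nu)\rho^{2k}.
\]
A minimizer in (\ref{eq:gamma}) therefore has the gap in (\ref{eq:finite}).

For the converse, choose for each $\rho$ a feasible $\mu$ with at most $L$ points and $I(\mu)\ge TC_L-\rho^{2k+1}$. By what was just proved, the left side of (\ref{eq:gap}) is $O(\rho^{2k})$, and so is each of the three nonnegative terms on the right. Lemmas \ref{lem:small}(ii) and \ref{lem:local} yield
\[
\E_\mu[s(1-r)]=O(\rho^{2k-2}),\qquad a-\E_\mu s=O(\rho^{2k-2}),\qquad \|f_\mu-f\|_2=O(\rho^k).
\]
Move each point $\Qb$ to the point $\Qb^\circ$ of Lemma \ref{lem:small}(i). Then $\E_\mu\|\Qb-\Qb^\circ\|=O(\rho^{2k-1})$, so
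\[
a^\circ:=\Pr(\Qb^\circ\ne\zero)=\rho^{-1}\E_\mu\tr\,\Qb^\circ=a+O(\rho^{2k-2}).
\]
For small $\rho$ we have $0<a^\circ<1$. At least one point has thus moved to $\zero$, and the conditional law of the nonzero points defines a law $\nu$ on $\mathcal U$ with at most $L-1$ atoms.

By the second part of Lemma \ref{lem:local}, moving the points changes the output density by $O(\rho^{2k-1})$ in $L^2$. Resetting $a^\circ$ to $a$ changes it by $|a^\circ-a|\,O(\rho)=O(\rho^{2k-1})$. Since $k\ge2$, we obtain $\|f_\mu-f_\nu\|_2=o(\rho^k)$.

It follows that $\|f_\nu-f\|_2=O(\rho^k)$, and (\ref{eq:L2}) forces $e_j(\nu)\to0$ for $j<k$. Every weak limit point of the laws $\nu$ is then a $(k-1)$-design with at most $L-1$ atoms, so $e_k(\nu)\ge\gamma_L-o(1)$. Consequently
\[
TC-I(\mu)\ge D(f_\mu\|f)=\tfrac12\|f_\nu-f\|_2^2+o(\rho^{2k})\ge\big(\tfrac12a^2\alpha_k\gamma_L-o(1)\big)\rho^{2k}.
\]
\end{IEEEproof}

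\begin{IEEEproof}[Proof of Corollary \ref{cor:expansion}]
Under $\mu_a$ we have $\E\Qb=P\Ib\in\mathcal Q$. By Theorem \ref{thm:exact},
\[
TC=\E D(\ell_\Qb\|\ell_{P\Ib})-D(f\|\ell_{P\Ib})=N\big[T\log(1+P)-a\log(1+\rho)\big]-D(f\|\ell_{P\Ib}).
\]
By (\ref{eq:kernel}) and (\ref{eq:series}),
\[
\|f-\ell_{P\Ib}\|_2^2=a^2\sum_{j\ge1}\alpha_jm_j\rho^{2j}-2a\big[(1-P\rho)^{-N}-1\big]+(1-P^2)^{-NT}-1 .
\]
Put $a=1/z$ and $\rho=zTP$. The coefficient of $P^2$ is $NT(1-2+1)=0$, and that of $P^4$ is $\frac{NT}2[(N+1)((2T-1)z^2-2Tz)+NT+1]$. Now apply Lemma \ref{lem:local} with $n=5$.
\end{IEEEproof}

\section{The peak-constrained case}

Now $K$, and hence $\rho$, is fixed while $P\to0$. The capacity per unit energy is known to be $\dot C(0)=N\Phi(\rho)/\rho$ \cite{SH,SV}. The wideband slope \cite{Verdu} is $\mathcal S_0=2\dot C(0)^2/(-\ddot C(0))$, where $\ddot C(0)=\lim_{P\to0}2(C-\dot C(0)P)/P^2$. The slope of any given on-off input is expressed in \cite{Verdu} through a Pearson divergence. Theorem \ref{thm:exact} supplies the converse over all inputs, including those whose points vary with $P$.

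\begin{theorem}[Wideband slope]\label{thm:slope}
The wideband slope of the capacity is
\begin{equation}\label{eq:slope}
\mathcal S_0=\frac{2N^2\big(\rho-\log(1+\rho)\big)^2}{T\sum_{j\ge1}\alpha_jm_j\rho^{2j}},
\end{equation}
read as zero when the series diverges. It is positive if and only if $\rho<1$, or $\rho=1$ and $T>2N+1$.
\end{theorem}
\begin{IEEEproof}
Condition (\ref{eq:condC}) holds for small $P$. Let $\Psi(x)=(1+x)\log(1+x)-x$. As $\E_0g=1$, (\ref{eq:capacity}) becomes
\[
C=\frac{N\Phi(\rho)}{\rho}P-\frac1T\,\E_0\Psi\big(a(g-1)\big).
\]
We have $0\le\Psi(x)\le x^2$ for $x>-1$, and $\Psi(x)/x^2\to1/2$ as $x\to0$. Hence $a^{-2}\E_0\Psi(a(g-1))\to\frac12\|g-1\|_2^2$. This follows from dominated convergence if the limit is finite, and from Fatou's lemma if it is not. Thus $-\ddot C(0)=\|g-1\|_2^2/(T\sigma^2)$. By (\ref{eq:series}) and Tonelli's theorem, $\|g-1\|_2^2=\sum_{j\ge1}\alpha_jm_j\rho^{2j}$, which proves (\ref{eq:slope}).

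The series converges for $\rho<1$. For $\rho>1$ it diverges, because (\ref{eq:series}) is infinite on a set of positive measure. For $\rho=1$ it converges exactly when $(1-|\ub^*\ub'|^2)^{-N}$ is integrable over the $T-1$ relative phases. On this torus $1-|\ub^*\ub'|^2$ has a single zero, at which its Hessian is positive definite. The integral is therefore finite exactly when $2N<T-1$.
\end{IEEEproof}

\subsection{Remarks}

\begin{enumerate}
\item The slope of STORM found in \cite{SV} is (\ref{eq:slope}) with every $m_j$ replaced by $1/T$. Since $m_j<1/T$ for $j\ge2$, STORM is strictly suboptimal for every $0<\rho<1$. Since $m_j\to0$, the ratio of the two slopes tends to infinity as $\rho\uparrow1$.

\item At $\rho=1$ the slope of STORM is zero, whereas that of the capacity is positive once $T\ge2N+2$.
\end{enumerate}

\section{Conclusion}

At low SNR, the capacity of the peak-limited noncoherent MIMO block Rayleigh fading channel is achieved exactly, and essentially only, by on-off rank one signaling with independent uniform phases. For long blocks and a fixed duty cycle less than one, this remains true up to a peak SNR asymptotic to $\sqrt{\log T/((N_r+1)T)}$. STORM is the first member of a hierarchy of finite approximations to this input, whose accuracy is governed by projective toric designs. The optimal input above the threshold is not determined here, and neither is a closed form for $k(L)$ and $\gamma_L$ for general $L$.

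\appendices

\section{Proof of Lemma \ref{lem:small}}\label{app:small}

All implied constants in this appendix depend only on $T$ and $N$.

(i) First, $\|\Qb-\zero\|\le\rho s$. Next, take $\xb$ from Lemma \ref{lem:reduce}, and let $\xb^\circ$ have the same phases and entries of modulus $\sqrt\sigma$. Then $\|\xb-\xb^\circ\|\le\sum_t(\sqrt\sigma-|x_t|)\le T\sqrt\sigma(1-r)$. Hence
\[
\|\Qb-\xb^\circ\xb^{\circ*}\|\le\rho(s-r)+2\sqrt\rho\,\|\xb-\xb^\circ\|\le(1+2\sqrt T)\rho(1-r).
\]
The distance from $\Qb$ to $\mathcal O$ is thus $O(\rho\min\{s,1-r\})$. Since $s\ge r$, the larger of $s$ and $1-r$ is at least $1/2$, so $\min\{s,1-r\}\le2s(1-r)$.

(ii) By (\ref{eq:ell}), the posterior law of $(B,\ub)$ has density at least $e^{-\rho(N+\|\Yb\|^2)}$ with respect to the prior. The two laws are therefore within $\rho(N+\|\Yb\|^2)$ in total variation. The prior mean of $B\ub\ub^*$ is $a\Ib/T$, and $|\theta-\rho|\le\rho^2$, so (\ref{eq:Shat}) gives
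\[
\|\widehat\Sbf-a\sigma\Yb\|=O\big(\rho^2(1+\|\Yb\|^3)\big).
\]
The same bound thus holds for the gradient of $\Omega(\Yb)=\log f(\Yb)-a\sigma\|\Yb\|^2$. Put
\[
R(\Qb)=F(\Qb)-F(\zero)-a\sigma N\,\tr\,\Qb=\E\big[\Omega((\Ib+\Qb)^{1/2}\Wb)-\Omega(\Wb)\big].
\]
The map $\Qb\mapsto(\Ib+\Qb)^{1/2}$ is bounded and Lipschitz on the positive semidefinite matrices of trace at most one. Hence $R$ is $O(\rho^2)$-Lipschitz on $\mathcal Q$. In particular
\[
R_*:=R(\rho\ub\ub^*)=\Delta-aN\rho^2/T=O(\rho^3).
\]
With $\Phi(\rho)=\rho^2/2+O(\rho^3)$, this gives the bound on $\lambda$.

The bracket in (\ref{eq:G}) equals $sR_*-R(\Qb)$. This function of $\Qb$ is $O(\rho^2)$-Lipschitz and vanishes on $\mathcal O$. By (i), it is $O(\rho^3s(1-r))$. The bound on $G$ follows from (\ref{eq:eta}) and $b(\rho)=\rho^2/2+O(\rho^3)$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:threshold}}\label{app:threshold}

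Put $\beta=(N+1)T\sigma^2/\log T$ and $A=\frac12N(N+1)T\sigma^2$. In Steps 1 to 4 we consider a sequence along which $T\to\infty$ and $\beta\to\beta_0\in(0,\infty)$. Then
\begin{equation}\label{eq:scaling}
\sigma\to0,\qquad \log\rho\sim\tfrac12\log T,\qquad A\sim\beta_0N\log\rho .
\end{equation}
For $\yb,\pb\in\mathbb C^N$ and $z\in\mathbb C$, let
\[
\Lambda(z)=\log\Bes_0(2|z|),\qquad V(\yb,\pb)=-\sigma\|\pb\|^2+\Lambda(\sqrt\sigma\,\pb^*\yb).
\]
By (\ref{eq:g}), $\E_\pb\exp\sum_tV(\yb_t,\pb)$ equals $g(\Yb)$ when $\pb$ has the law of $\hb$, and equals $f(\Yb)$ when $\pb$ has the law of $B\hb$. The derivative of $\Lambda$ at $z$ in the direction $z'$ is $2\re(\overline{\hat v(z)}z')$, where $\hat v(z)=(z/|z|)\Bes_1(2|z|)/\Bes_0(2|z|)$. The power series at zero, together with $0\le\Lambda(z)\le2|z|$ and $|\hat v|\le1$, give
\begin{equation}\label{eq:taylor}
\Lambda(z)=|z|^2-\tfrac14|z|^4+O(|z|^6),\qquad \hat v(z)=z+O(|z|^3),
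\end{equation}
uniformly on $\mathbb C$.

\emph{Step 1: For each fixed $\xi\in[0,1]$, $\varphi(\xi)=(\xi^4+o(1))A$. In particular $\Delta\sim A$.}

For fixed $\hb$ and $\pb$, (\ref{eq:taylor}) gives
\begin{equation}\label{eq:EV}
\E_{\wb_1}V(\xi\sqrt\sigma\hb+\wb_1,\pb)=\sigma^2\big(\xi^2|\pb^*\hb|^2-\tfrac12\|\pb\|^4\big)+O\big(\sigma^3(1+\|\hb\|+\|\pb\|)^{12}\big).
\end{equation}
Let $\Yb=\xi\sqrt\sigma\,\vb\hb^{\mathsf T}+\Wb$, where $\vb$ has independent uniform phases. Its density given $\hb$ is $\exp\sum_tV(\yb_t,\xi\hb)$. The divergence of this density from $f$ is nonnegative, so phase symmetry and (\ref{eq:EV}) give
\[
\varphi(\xi)\le T\,\E V(\xi\sqrt\sigma\hb+\wb_1,\xi\hb)=\xi^4A+O(T\sigma^3).
\]
For the lower bound, fix $\delta>0$. Given $\hb$, let $\pb$ be $\CN(\xi\hb,\delta\Ib)$ and independent of $\Wb$. Use $f\ge ag$, change measure in $g$ to this law of $\pb$, and apply Jensen's inequality. The result is
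\[
\varphi(\xi)\ge\log a+T\,\E V(\xi\sqrt\sigma\hb+\wb_1,\pb)-c_\delta ,
\]
where $c_\delta$ is the mean relative entropy of $\CN(\xi\hb,\delta\Ib)$ with respect to $\CN(\zero,\Ib)$. It is finite and does not depend on $T$. Since $T\sigma^2\to\infty$, (\ref{eq:EV}) gives
\[
\liminf\frac{\varphi(\xi)}{T\sigma^2}\ge\E\big[\xi^2|\pb^*\hb|^2-\tfrac12\|\pb\|^4\big].
\]
The right side tends to $\frac12\xi^4N(N+1)$ as $\delta\to0$.

\emph{Step 2: Uniformly on $\mathcal Q$, $F(\Qb)\ge\varphi(1)-(2+o(1))A(1-r)$.}

By Lemma \ref{lem:reduce} and phase symmetry, we may take $\Qb=\xb\xb^*$ with $0\le x_t\le\sqrt\sigma$ and $\|\xb\|^2=\rho r$. Couple $\Yb=\xb\hb^{\mathsf T}+\Wb$ with $\Yb'=\sqrt\sigma\,\one\hb^{\mathsf T}+\Wb$. Given $(\hb,\Wb)$, draw $\pb$ from the posterior law of $B\hb$ under $\mu_a$, evaluated at the observation $\Yb'$. Then
\[
\frac{f(\Yb)}{f(\Yb')}=\E_\pb\exp\sum_t\big[V(\yb_t,\pb)-V(\yb_t',\pb)\big].
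\]
The joint law of $(\hb,\pb,\wb_1,\dots,\wb_T)$ is invariant under permutations of the $\wb_t$, and does not depend on $\xb$. With $\omega(\xi)=\E V(\xi\hb+\wb_1,\pb)$, Jensen's inequality gives
\begin{equation}\label{eq:omega}
\varphi(1)-F(\xb\xb^*)\le\sum_t\int_{x_t}^{\sqrt\sigma}\omega'(\xi)\,d\xi .
\end{equation}

The vector $\pb$ can be generated by drawing $\pb_1$ from the posterior law of $\hb$ given $B=1$, and then replacing it by zero with the posterior probability of $B=0$. These posteriors do not depend on the phases of the rows of $\Yb'$. Once those phases are randomized, $\Yb'$ has density $g$. So the marginal law of $\pb_1$ is the prior $\CN(\zero,\Ib)$, and every moment of $\|\pb\|$ is at most the same moment of $\|\hb\|$. In particular, the Cauchy--Schwarz inequality gives $\E|\pb^*\hb|^2\le\E\|\hb\|^4=N(N+1)$.

For $0\le\xi\le\sqrt\sigma$, (\ref{eq:taylor}) and H\"older's inequality give
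\begin{align*}
\omega'(\xi)&=2\sqrt\sigma\,\E\,\re\Big[\overline{\hat v\big(\sqrt\sigma\,\pb^*(\xi\hb+\wb_1)\big)}\;\pb^*\hb\Big]\\
&=2\sigma\xi\,\E|\pb^*\hb|^2+2\sigma\,\E\,\re[\wb_1^*\pb\,\pb^*\hb]+O(\sigma^2).
\end{align*}
In the middle term, permutation invariance allows $\wb_1$ to be replaced by $T^{-1}\sum_t\wb_t$. By H\"older's inequality that term is $O(\sigma T^{-1/2})=O(\sigma^{3/2}\rho^{-1/2})$. Therefore $\omega'(\xi)\le2N(N+1)\sigma\xi+o(\sigma^{3/2})$, uniformly in $\xi$. Since $\sqrt\sigma(\sqrt\sigma-x_t)\le\sigma-x_t^2$, the right side of (\ref{eq:omega}) is at most
\[
\big(N(N+1)+o(1)\big)\,\sigma\sum_t(\sigma-x_t^2)=(2+o(1))A(1-r).
\]

\emph{Step 3: If $\beta_0<1$, then $\mu_a$ is eventually optimal.}

Let $d=\sum_j\min\{r_j,1-r_j\}$. The function $\eta$ is concave and vanishes at $0$ and $1$, so
\[
\sum_j\eta(r_j)\ge2\eta(\tfrac12)\,d=(1+o(1))\,d\log\rho .
\]
If $r\le1/2$, then $d=s$. As $F(\Qb)\ge F(\zero)$ by Lemma \ref{lem:reduce}, the bracket in (\ref{eq:G}) is at most $s\Delta=(1+o(1))Ad$. If $r>1/2$, then $d=2(1-r)-(1-s)$ and $0\le1-s\le1-r\le d$. By Steps 1 and 2, the bracket is at most
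\[
(2+o(1))A(1-r)-(1-s)\Delta\le(1+o(1))Ad .
\]
By (\ref{eq:scaling}), $G(\Qb)\ge(1-\beta_0-o(1))\,Nd\log\rho$ uniformly on $\mathcal Q$. So $G\ge0$ eventually. Also $\lambda=N\Phi(\rho)-O(\log\rho)$ is eventually positive. Lemma \ref{lem:gap} now shows that $\mu_a$ is optimal.

\emph{Step 4: If $\beta_0>1$, then $\mu_a$ is eventually not optimal.}

Fix $s\in(1/\beta_0,1)$. By Step 1 and (\ref{eq:scaling}),
\[
G_s:=G(s\rho\ub\ub^*)=N\eta(s)-s\Delta+\varphi(\sqrt s)-\varphi(0)=\big((1-s)(1-\beta_0s)+o(1)\big)N\log\rho ,
\]
which is eventually negative. Fix a term of the sequence with $G_s<0$. Let $\mu$ be the input (\ref{eq:input}) with uniform phases, but with $B$ taking the values $0$, $\sqrt s$ and $1$ with probabilities $1-a-\epsilon(1-s)$, $\epsilon$ and $a-\epsilon s$. For small $\epsilon>0$ it is feasible and has the same average power as $\mu_a$.

Its output density is $f+\epsilon(g_s-sg-1+s)$, where $g_s$ is $g$ with $\rho$ replaced by $s\rho$. The first formula in (\ref{eq:g}) gives $g_s\le(1+\rho)^Ng$. Since $f\ge ag$ and $f\ge1-a$, the ratio $(g_s-sg-1+s)/f$ is bounded. Hence $D(f_\mu\|f)\le\E_0[(f_\mu-f)^2/f]=O(\epsilon^2)$. Lemma \ref{lem:gap} gives $I(\mu_a)-I(\mu)=\epsilon G_s+O(\epsilon^2)$, which is negative for small $\epsilon$.

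\emph{Step 5: Conclusion.}

At $\beta=1/5$, condition (\ref{eq:condA}) reads $\frac25\log T<b(\rho)$. This holds for large $T$, because $b(\rho)\sim\frac12\log T$. As $b(\rho)/\rho^2$ is decreasing, $\mu_a$ is then optimal for all $\beta\le1/5$.

Fix $\delta\in(0,1/2)$. If $\mu_a$ failed to be optimal at some $\beta\le1-\delta$ for infinitely many $T$, then along a subsequence these values of $\beta$ would converge to a point of $[1/5,1-\delta]$, contrary to Step 3. By Step 4, $\mu_a$ is not optimal at $\beta=1+\delta$ for large $T$. Thus $(N+1)T\sigma_T^2/\log T$ eventually lies in $[1-\delta,1+\delta]$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Verdu} S. Verd\'u, ``Spectral efficiency in the wideband regime,'' \emph{IEEE Trans. Inform. Theory}, vol. 48, no. 6, 2002.

\bibitem{AFTS} I. C. Abou-Faycal, M. D. Trott, and S. Shamai, ``The capacity of discrete-time memoryless Rayleigh-fading channels,'' \emph{IEEE Trans. Inform. Theory}, vol. 47, no. 4, 2001.

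\bibitem{MH} T. L. Marzetta and B. M. Hochwald, ``Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading,'' \emph{IEEE Trans. Inform. Theory}, vol. 45, no. 1, 1999.

\bibitem{CG} M. Chowdhury and A. Goldsmith, ``Capacity of block Rayleigh fading channels without CSI,'' in \emph{Proc. IEEE Intl. Symp. Inform. Theory}, 2016.

\bibitem{CHK} T. H. Chan, S. Hranilovic, and F. R. Kschischang, ``Capacity-achieving probability measure for conditionally Gaussian channels with bounded inputs,'' \emph{IEEE Trans. Inform. Theory}, vol. 51, no. 6, 2005.

\bibitem{HS} B. Hajek and V. G. Subramanian, ``Capacity and reliability function for small peak signal constraints,'' \emph{IEEE Trans. Inform. Theory}, vol. 48, no. 4, 2002.

\bibitem{RH} C. Rao and B. Hassibi, ``Analysis of multiple-antenna wireless links at low SNR,'' \emph{IEEE Trans. Inform. Theory}, vol. 50, no. 9, 2004.

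\bibitem{SV} S. G. Srinivasan and M. K. Varanasi, ``Optimal constellations for the low SNR noncoherent MIMO block Rayleigh fading channel,'' arXiv:0706.3710.

\bibitem{SWHL} V. Sethuraman, L. Wang, B. Hajek, and A. Lapidoth, ``Low SNR capacity of noncoherent fading channels,'' \emph{IEEE Trans. Inform. Theory}, vol. 55, no. 4, 2009; arXiv:0712.2872.

\bibitem{LW} A. Lapidoth and L. Wang, ``On the low SNR capacity of peak-limited non-coherent fading channels with memory,'' arXiv:cs/0604031.

\bibitem{Kup} G. Kuperberg, ``Numerical cubature from Archimedes' hat-box theorem,'' \emph{SIAM J. Numer. Anal.}, vol. 44, 2006.

\bibitem{IMEG} J. T. Iosue, T. C. Mooney, A. Ehrenberg, and A. V. Gorshkov, ``Projective toric designs, quantum state designs, and mutually unbiased bases,'' \emph{Quantum}, vol. 8, 2024; arXiv:2311.13479.

\bibitem{Smith} J. G. Smith, ``The information capacity of amplitude- and variance-constrained scalar Gaussian channels,'' \emph{Information and Control}, vol. 18, 1971.

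\bibitem{DAPS} A. Dytso, M. Al, H. V. Poor, and S. Shamai, ``On the capacity of the peak power constrained vector Gaussian channel: An estimation theoretic perspective,'' arXiv:1804.08524.

\bibitem{ZTM} L. Zheng, D. N. C. Tse, and M. M\'edard, ``Channel coherence in the low SNR regime,'' \emph{IEEE Trans. Inform. Theory}, vol. 53, no. 3, 2007.

\bibitem{RMZ} S. Ray, M. M\'edard, and L. Zheng, ``On non-coherent MIMO channels in the wideband regime: Capacity and reliability,'' \emph{IEEE Trans. Inform. Theory}, vol. 53, no. 6, 2007.

\bibitem{BD} L. Barletta and A. Dytso, ``Support size of $\varepsilon$-capacity-achieving inputs for the amplitude-constrained AWGN channel,'' arXiv:2604.14915.

\bibitem{SH} V. Sethuraman and B. Hajek, ``Capacity per unit energy of fading channels with a peak constraint,'' \emph{IEEE Trans. Inform. Theory}, vol. 51, no. 9, 2005.

\end{thebibliography}
\end{document}
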